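\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\newcommand{\dlam}{\ensuremath{\partial\lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Int}[1]{\llbracket #1\rrbracket}
\newcommand{\hole}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\at}{\mathbin{::}}
\newcommand{\gto}{\bar\tau}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\sM}{\mathbb{M}}
\newcommand{\msto}{\twoheadrightarrow}
\newcommand{\MRel}{\mathbf{MRel}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\pre}{\mathrm{pred}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Inh}{\mathrm{Inh}}

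\title{Full Abstraction for the Resource Lambda Calculus\\ with Few or No Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bucciarelli, Carraro, Ehrhard and Manzonetto proved that the relational model $\cD$ is fully abstract for the resource lambda calculus extended with tests. Breuvart showed that this fails once the tests are removed, which raised the problem of describing a fully abstract model of the calculus itself. We give such a model. We define a closure operator on subsets of $\cD$ by a combinatorial condition on finite trees, and prove that one test-free term is observationally below another exactly when its interpretation lies in the closure of the interpretation of the other. The closure is trivial on terms of bounded arity, which include all normalizing terms and all ordinary lambda terms. We also determine how much of the test mechanism $\cD$ needs. For every set of promotion-free terms with tests, $\cD$ is fully abstract for the calculus extended with these terms if and only if two explicit conditions hold. A single unary constant satisfies both.
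\end{abstract}

\section{Introduction}

When a natural model distinguishes programs that no context can tell apart, one may either enlarge the language or change the model. This paper studies both remedies for the resource $\lambda$-calculus and its relational model.

\medskip
{\bf Resource Lambda Calculi.} In the calculi of Boudol \cite{Bou93} and of Ehrhard and Regnier \cite{ER03}, some arguments of a function are linear, while others may be copied at will. Evaluation returns a formal sum, which records the ways of distributing the linear arguments. We use Tranquilli's syntax \cite{Tra11} with an idempotent sum and, following \cite{BCEM}, call it the \emph{\dlam-calculus}. The standard observation on its terms is may-solvability \cite{PR10}.

\medskip
{\bf Full Abstraction.} Bucciarelli, Carraro, Ehrhard and Manzonetto \cite{BCEM} added \emph{tests} to this calculus, in the spirit of \cite{BCL99}. Tests provide an exception mechanism and a parallel composition. The main theorem of \cite{BCEM} states that the relational model $\cD$ of \cite{BEM07} is inequationally fully abstract for the extended calculus. Tests are known to be unnecessary for comparing two promotion-free terms \cite{BCEM} or two ordinary $\lambda$-terms \cite{Man09}, and normal forms satisfy a B\"ohm theorem \cite{MP11}. In general, however, $\cD$ is not fully abstract without tests, as Breuvart showed \cite{Bre13}. The conclusion of \cite{BCEM} therefore asks for a fully abstract model of the test-free calculus.

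A point of $\cD$ is a finite tree whose nodes have infinitely many argument positions, almost all unused. A test can verify that the remaining positions are indeed unused. A promotion-free context without tests cannot do so. It inspects finitely many positions of each node, and either ignores the rest or passes it unchanged to another node. We describe exactly which nodes can be paired in this way, and call the resulting subsets of $\cD$ \emph{probes}. A point belongs to the closure $\overline X$ of a set $X$ when every probe centred at that point meets $X$.

\medskip
{\bf Contributions.} Section~\ref{sec:calc} recalls the calculus and its model, and Section~\ref{sec:nets} introduces probes. We then prove three results.

In Section~\ref{sec:notests} we remove the tests. For all test-free terms,
\[
M\sqsubseteq N\iff \Int M\subseteq\overline{\Int N},
\]
where $\sqsubseteq$ is the observational preorder. From this we obtain a fully abstract extensional model in a Cartesian closed differential category. Of course, the terms modulo observational equivalence always form a fully abstract structure. Our model is its Dedekind--MacNeille completion, and the content of the result is its explicit description inside $\cD$.

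In Section~\ref{sec:arity} we show that $\overline{\Int N}=\Int N$ whenever $N$ has bounded arity. For such $N$ and arbitrary $M$, the model $\cD$ itself decides the comparison. This extends the test elimination theorem of \cite{BCEM} beyond promotion-free terms.

In Section~\ref{sec:few} we add an arbitrary set $S$ of closed promotion-free terms with tests, and give a necessary and sufficient condition on $S$ for $\cD$ to be fully abstract. The full test mechanism and Breuvart's counterexample are the two extreme cases. The constant $\lambda x.\gto(\tau[x])$ alone is enough.

Several tools are borrowed. Our nets are a variant of Lamarche's essential nets \cite{Lam08} and of augmentations, whose correspondence with normal resource terms is due to Tsukada and Ong \cite{TO16} and to Blondeau-Patissier, Clairambault and Vaux Auclair \cite{BCV25,BCV26}. Quotienting a model by its own observations is standard in game semantics \cite{HO00}. The use of infinite sums to defeat finite contexts comes from Breuvart, and the terms $R_\alpha$ of Section~\ref{sec:few} imitate the projections of $D_\infty$ used by Wadsworth \cite{Wad76}.

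\section{The \dlam-Calculus and its Relational Semantics}\label{sec:calc}

This section fixes the notation and reduces arbitrary contexts to linear ones.

\subsection{Syntax}
Terms, bags and tests are given by
\[
M,N,L::=x\mid\lambda x.M\mid MP\mid\gto(V),\qquad
P::=[L_1,\dots,L_k,\sM^!],\qquad V::=\tau[L_1,\dots,L_k].
\]
The $L_i$ are unordered, and $\sM$ is a finite idempotent sum of terms. All constructors except $(\cdot)^!$ extend to sums by multilinearity. We omit $0^!$ and write $MN$ for $M[N^!]$, which embeds the ordinary $\lambda$-calculus. We set $\bI=\lambda x.x$ and $\varepsilon=\tau[\,]$, and write $[\,]^k$ for $k$ consecutive empty bags. The reduction rules are
\begin{align*}
(\lambda x.M)[\vec L,\sM^!]&\to M\langle\vec L/x\rangle\{\sM/x\},&
\gto(V)[\vec L,\sM^!]&\to\gto(V)\text{ if $\vec L$ is empty, else }0,\\
\tau[\lambda x.M,\vec L]&\to\tau[M\{0/x\},\vec L],&
\tau[\gto(\tau[\vec N]),\vec L]&\to\tau[\vec N,\vec L],
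\end{align*}
where $\langle\vec L/x\rangle$ is linear substitution \cite{BCEM}.

A term is \emph{test-free} if it contains no $\gto$. It is \emph{finite}, or promotion-free, if all its reusable parts are $0^!$. A finite $\beta$-redex reduces to the sum of all ways of putting the $L_i$ bijectively at the occurrences of $x$. The \emph{Taylor expansion} $M^\circ$ is the set of finite terms obtained by recursively replacing each $\sM^!$ with finitely many linear resources, taken from the expansions of the summands of $\sM$.

\subsection{The Model}
The set $\cD$ is defined inductively. Its points are the sequences $(a_1,a_2,\dots)$ of finite multisets of points, almost all empty. We write $a\at\alpha$ for the sequence $\alpha$ prefixed with $a$. We write $*$ for the everywhere empty sequence, and set $\iota=[*]\at *$.

We read points as types. A \emph{typing} of a finite term gives a type to every occurrence of a subterm, according to three rules.
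\begin{itemize}
\item If $M$ has type $\alpha$ and the occurrences of $x$ in $M$ have the multiset of types $a$, then $\lambda x.M$ has type $a\at\alpha$.
\item If $M[L_1,\dots,L_k]$ has type $\alpha$ and each $L_i$ has type $\beta_i$, then $M$ has type $[\beta_1,\dots,\beta_k]\at\alpha$.
\item In $\gto(\tau[L_1,\dots,L_k])$, the whole term and all the $L_i$ have type $*$.
\end{itemize}
For a closed finite term $t$, the interpretation $\Int t\subseteq\cD$ is the set of its types. We identify the interpretation $\Int M_{\vec x}$ of an open term with $\Int{\lambda\vec x.M}$. The list $\vec x$ always contains the free variables of the terms concerned.

We use the following facts from \cite{BCEM}. The interpretation is compositional, sends sums to unions and is invariant under reduction. Finite terms are strongly normalizing and Church--Rosser. For every $M$,
\begin{equation}\label{eq:taylor}
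\Int M_{\vec x}=\bigcup_{t\in M^\circ}\Int t_{\vec x}.
\end{equation}
Finally, for each point $\alpha$ there is a closed normal finite term $\alpha^-$ with $\Int{\alpha^-}=\{\alpha\}$.

We also use the theorem of Ehrhard and Regnier \cite{ER06,ER08}: for an ordinary $\lambda$-term $M$, the summands of the normal forms of the terms in $M^\circ$ constitute the Taylor expansion of the B\"ohm tree of $M$.

A closed term $M$ is \emph{solvable} if some $t\in M^\circ$ has a non-zero normal form. The next lemma is essentially known \cite{PR10,Bre13}. It and the following one are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:solv}
A closed term $M$ is solvable if and only if $\Int M\neq\emptyset$. For test-free $M$ this is equivalent to may-solvability, that is, to $M\vec P\msto\bI+\sM$ for some test-free bags $\vec P$ and some $\sM$.
\end{lem}

\begin{lem}\label{lem:enum}
For every recursively enumerable (r.e.) set $\mathcal E$ of closed terms there is a closed term $\sum\mathcal E$ with $\Int{\sum\mathcal E}=\bigcup_{M\in\mathcal E}\Int M$. It is test-free if all the terms of $\mathcal E$ are.
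\end{lem}

In particular, the subsets of $\cD$ defined by closed terms with tests are exactly the r.e.\ ones.

\subsection{Operational Preorders}
Let $S$ be a set of closed finite terms, which may contain tests. The \emph{$S$-terms} and \emph{$S$-contexts} are built from variables and elements of $S$ by abstraction and application to arbitrary bags.

\begin{defi}
For $S$-terms $M,N$, we write $M\sqsubseteq_S N$ if, for every $S$-context $C\hole{\cdot}$ closing both, the solvability of $C\hole M$ implies that of $C\hole N$. We write $\sqsubseteq$ for $\sqsubseteq_\emptyset$.
\end{defi}

By Lemma~\ref{lem:solv}, $\sqsubseteq$ is the may-solvability preorder of the test-free calculus, denoted $\sqsubseteq^!_{\mathcal O}$ in \cite{BCEM}. For a closed finite term $u$, put
\[
O(u)=\{\alpha\mid[\alpha]\at\gamma\in\Int u\text{ for some }\gamma\}.
\]
Thus $u[M]$ is solvable exactly when $O(u)$ meets $\Int M$. For $X,Y\subseteq\cD$, write $X\lesssim_S Y$ if, for every closed finite $S$-term $u$, the set $O(u)$ meets $Y$ whenever it meets $X$.

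A set is \emph{$S$-wired} if it is a union of interpretations of closed finite $S$-terms. By \eqref{eq:taylor}, the interpretation of any $S$-term is $S$-wired. Linear and ordinary application are interpreted by
\[
X\cdot[Y_1,\dots,Y_k]=\{\gamma\mid[\beta_1,\dots,\beta_k]\at\gamma\in X\text{ for some }\beta_i\in Y_i\},\qquad
X\cdot Y=\bigcup_{k\ge0}X\cdot[\underbrace{Y,\dots,Y}_k].
\]

\begin{lem}\label{lem:cong}
Unions and both applications preserve $S$-wired sets, and on such sets they are monotone for $\lesssim_S$.
\end{lem}
\begin{proof}
The case of unions is clear, so it is enough to treat linear application. It preserves unions in each argument, and hence preserves $S$-wired sets.

For monotonicity we change one argument at a time. Suppose that $Y_1\lesssim_S Y_1'$ and that $O(u)$ meets $X\cdot[Y_1,\dots,Y_k]$. There are closed finite $S$-terms $t,t_2,\dots,t_k$, with interpretations contained in $X,Y_2,\dots,Y_k$, such that $O(\lambda z.u[t[z,t_2,\dots,t_k]])$ meets $Y_1$. This set then meets $Y'_1$, so $O(u)$ meets $X\cdot[Y_1',Y_2,\dots,Y_k]$. The other arguments, including $X$, are treated in the same way.
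\end{proof}

\begin{prop}\label{prop:linear}
For all $S$-terms, $M\sqsubseteq_S N$ if and only if $\Int M_{\vec x}\lesssim_S\Int N_{\vec x}$.
\end{prop}
\begin{proof}
$(\Rightarrow)$ Use the contexts $u[\lambda\vec x.\hole{\cdot}]$.

$(\Leftarrow)$ Given $C\hole{\cdot}$ closing $M$ and $N$, let $X=\Int{\lambda z\vec x.C\hole{z\vec x}}$. Then $X\cdot\Int M_{\vec x}=\Int{C\hole M}_{\vec x}$, and likewise for $N$. By Lemma~\ref{lem:cong}, $\Int{C\hole M}_{\vec x}\lesssim_S\Int{C\hole N}_{\vec x}$. Since $O(\bI)=\cD$, the second set is non-empty if the first is.
\end{proof}

\section{Nets and Probes}\label{sec:nets}

We now describe the sets $\Int t$ and $O(u)$ combinatorially.

\subsection{Points as Trees}
A \emph{tree} is a finite rooted tree in which each non-root node carries a positive integer, its \emph{position}. The tree of a point $(a_1,a_2,\dots)$ has the trees of the elements of $a_i$ attached below its root at position $i$. This identifies $\cD$ with the set of trees up to isomorphism. A node is \emph{even} or \emph{odd} according to its distance from the root. The \emph{width} $\wid(\alpha)$ is the largest position occurring in $\alpha$, with $\wid(*)=0$.

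A \emph{cut} on a tree $T$ assigns to each node $\nu$ a natural number $\ell(\nu)$ that bounds the positions of its children. Given \emph{tails} $\theta:T\to\cD$, define recursively
\[
\langle\nu\rangle=b_1\at\cdots\at b_{\ell(\nu)}\at\theta(\nu),\qquad
b_i=[\,\langle\mu\rangle\mid\mu\text{ is a child of $\nu$ at position }i\,],
\]
and put $T[\ell,\theta]=\langle\rt\rangle$. In words, $\theta(\nu)$ is grafted on $\nu$ after position $\ell(\nu)$.

\begin{defi}
A \emph{pattern} consists of a tree $T$, a cut $\ell$, a set of disjoint pairs of nodes called \emph{links}, and a set of unlinked nodes that are said to be \emph{pinned}. Tails are \emph{admissible} if they agree at the two ends of each link and equal $*$ at each pinned node. We identify the pattern with the set of all $T[\ell,\theta]$ for admissible $\theta$. It contains the point whose tree is $T$, and we say that it is \emph{centred} at that point.
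\end{defi}

\begin{defi}
A \emph{schedule} on $T$ is a second tree structure on the same nodes, with the same root. Write $\pre(\nu)$ for the parent of $\nu$ in the second tree, and call $\nu$ a \emph{successor} of $\pre(\nu)$. The words parent and child will always refer to $T$. We require, for each non-root node $\nu$:
\begin{itemize}
\item[(S1)] $\nu$ and $\pre(\nu)$ have opposite parities;
\item[(S2)] the parent of $\nu$ is an ancestor of $\nu$ in the second tree.
\end{itemize}
A schedule is \emph{positive} if each even non-root node is a successor of its parent and each even node has exactly one successor. Linking every even node to its successor, and choosing any cut, gives a pattern called a \emph{net}.

A schedule is \emph{negative} if each odd node is a successor of its parent. Linking every odd node that has exactly one successor to that successor, and choosing any cut, gives a pattern called a \emph{probe}.

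Nets and probes have no pinned nodes.
\end{defi}

A tree has finitely many schedules, and the tree itself is always a negative one.

\subsection{Normal Terms}
Let $t$ be a closed normal finite term. We associate a pattern with it. The even nodes are $t$ and the occurrences of elements of bags. The odd nodes are the occurrences of variables. An even node has the form $\lambda x_1\dots x_m.E$, where
\[
E=y\vec P\qquad\text{or}\qquad E=\gto(\tau[y_1\vec P_1,\dots,y_k\vec P_k]).
\]
Its cut is $m$, and its children at position $i$ are the occurrences of $x_i$. In the first case we link it to its \emph{head} $y$. In the second case we pin it, together with $y_1,\dots,y_k$. An odd node applied to exactly $r$ bags $P_1,\dots,P_r$ has cut $r$, and its children at position $j$ are the elements of $P_j$.

\begin{lem}\label{lem:normal}
The set $\Int t$ is this pattern. The nets are exactly the interpretations of the closed normal finite test-free terms.
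\end{lem}
\begin{proof}
In a typing of $t$, let $\theta(\nu)$ be the type of $E$ if $\nu$ is even, and the type of the full application of $\nu$ if $\nu$ is odd. By induction from the innermost nodes, the typing rules give each node $\nu$ the type $\langle\nu\rangle$. The only constraints that they put on $\theta$ are the links and the pins.

If $t$ is test-free, its syntax tree is a positive schedule: the successor of an even node is its head, and the successors of an odd node are its arguments. Condition (S2) says that variables occur in the scope of their binders. Conversely, a positive schedule with a cut is the syntax tree of such a term, the binder of an odd node being given by its parent and its position.
\end{proof}

Let $\tr_k(\beta)$ be obtained from $\beta$ by deleting every subtree attached at a position greater than $k$. For $k\ge\wid(\alpha)$, put
\[
U_k(\alpha)=\{\beta\mid\tr_k(\beta)=\alpha\}.
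\]
A pattern centred at $\alpha$ is contained in $U_k(\alpha)$ if all its unpinned nodes have cut at least $k$.

An \emph{$\eta$-step} replaces an even node $\lambda\vec x.y\vec P$ by $\lambda\vec xz.y\vec P[z,\dots,z]$, with $r\ge0$ copies of a fresh variable $z$.

\begin{lem}\label{lem:eta}
Let $t$ be closed, normal and finite, let $\alpha\in\Int t$, and let $k\ge\wid(\alpha)$. Some sequence of $\eta$-steps turns $t$ into a term $t'$ whose pattern is centred at $\alpha$ and satisfies $\Int{t'}\subseteq\Int t\cap U_k(\alpha)$.
\end{lem}
\begin{proof}
An $\eta$-step raises the two cuts of a link by one and creates $r$ new links. Its effect on the pattern is to require the first multiset of the common tail to have $r$ elements.

Write $\alpha=T[\ell,\theta]$. Suppose that some link has tail $[\gamma_1,\dots,\gamma_r]\at\gamma\neq *$, and perform the corresponding step. Then $\alpha$ stays in the pattern, with tails $\gamma,\gamma_1,\dots,\gamma_r$ in place of the old one. Measure a point by the sum, over its nodes, of the last occupied position. The total measure of the tails of the links decreases, so eventually all tails are $*$. Steps with $r=0$ then raise all linked cuts to at least $k$.
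\end{proof}

\begin{lem}\label{lem:trunc}
Let $\Pi$ be a pattern whose cuts are at most $m$, and let $k\ge\wid(\alpha)+m$. If $\Pi$ meets $U_k(\alpha)$, then $\alpha\in\Pi$.
\end{lem}
\begin{proof}
Let $d=\wid(\alpha)$, and suppose $\tr_k(T[\ell,\theta])=\alpha$ with $\theta$ admissible. All positions in $T$ are at most $k$. So for each $\nu\in T$, the point $\tr_k\langle\nu\rangle$ is a subtree of $\alpha$ and has width at most $d$. Since $k-\ell(\nu)\ge d$, removing its first $\ell(\nu)$ multisets leaves exactly $\tr_d(\theta(\nu))$. By induction on $T$ we get $\alpha=T[\ell,\tr_d\circ\theta]$, and the tails $\tr_d\circ\theta$ are admissible.
\end{proof}

\subsection{Test-Free Contexts}

\begin{prop}\label{prop:probe}
\begin{enumerate}
\item[(i)] Every probe is $O(u)$ for some closed finite test-free term $u$.
\item[(ii)] If $u$ is closed, finite and test-free, and $\alpha\in O(u)$, then some probe centred at $\alpha$ is contained in $O(u)$.
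\end{enumerate}
\end{prop}
\begin{proof}
(i) Take a negative schedule and a cut $\ell$ on $T$. Choose variables $x$, $w$, and $x_{n,i}$ for $n$ odd and $1\le i\le\ell(n)$. For even $p$, let $x_p$ be $x$ if $p$ is the root, and $x_{n,i}$ if $p$ is a child of $n$ at position $i$. By recursion on the schedule, define
\begin{align*}
H_p&=x_pP_1\cdots P_{\ell(p)},\qquad\text{where }P_i=[\,G_n\mid n\text{ is a child of $p$ at position }i\,],\\
G_n&=\begin{cases}
\lambda x_{n,1}\dots x_{n,\ell(n)}.H_p&\text{if $p$ is the only successor of $n$},\\
\lambda x_{n,1}\dots x_{n,\ell(n)}.w[H_{p_1},\dots,H_{p_k}]&\text{if $n$ has successors $p_1,\dots,p_k$ with $k\ne1$.}
\end{cases}
\end{align*}
By (S2), the term $u=\lambda xw.H_{\rt}$ is closed. In a typing of $u$, let $\theta(p)$ be the type of $H_p$, and $\theta(n)$ the type of the body of $G_n$. Then $x$ has type $T[\ell,\theta]$. The occurrences of $w$ may take any types, so the only constraints on $\theta$ are the links of the probe.

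(ii) By normalization and Lemmas~\ref{lem:normal} and~\ref{lem:eta}, $\Int u$ contains a net centred at some $[\alpha]\at\gamma$. Let $T'$ be its tree, and let $T\subseteq T'$ be the subtree for $\alpha$. Parities in $T$ and $T'$ are opposite. Restrict the cut to $T$. For a non-root node $\nu$ of $T$, let $\pre(\nu)$ be its nearest proper ancestor in the schedule of $T'$ that lies in $T$. By (S2) for $T'$, this defines a tree with the same root as $T$, and it satisfies (S2).

A node that is odd in $T$ is even in $T'$, so it is a successor of its parent. Now let $\nu$ be even in $T$, and suppose that $\mu=\pre(\nu)$ were even in $T$ too. The node following $\mu$ on the way to $\nu$ in the schedule of $T'$ would be a child of $\mu$. It would thus be a nearer ancestor of $\nu$ in $T$, which is impossible. So we have a negative schedule on $T$, and hence a probe.

Consider a link of the net with both ends in $T$, formed by a node $n$ and its unique successor $p$ in $T'$. Then $n$ is odd in $T$, and $p$ is its unique successor in $T$. So this is also a link of the probe. It follows that any tails $\theta$ admissible for the probe extend to tails admissible for the net. This gives a point $[T[\ell,\theta]]\at\gamma'\in\Int u$, as required.
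\end{proof}

\section{Full Abstraction for the \dlam-Calculus without Tests}\label{sec:notests}

In this section and the next one, all terms are test-free. A \emph{wired} set is an $\emptyset$-wired set, that is, a union of nets.

\subsection{The Closure Operator}

\begin{defi}
The \emph{closure} of $X\subseteq\cD$ is
\[
\overline X=\{\alpha\in\cD\mid\text{every probe centred at $\alpha$ meets $X$}\}.
\]
\end{defi}

\begin{lem}\label{lem:closure}
For all $X,Y\subseteq\cD$, we have $X\lesssim_\emptyset Y$ if and only if $X\subseteq\overline Y$. The map $X\mapsto\overline X$ is extensive, monotone and idempotent.
\end{lem}
\begin{proof}
The two implications follow from the two parts of Proposition~\ref{prop:probe}, since a probe contains its centre. Extensivity and monotonicity are clear. Idempotence follows from $\overline{\overline Y}\lesssim_\emptyset\overline Y\lesssim_\emptyset Y$.
\end{proof}

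Combining this with Proposition~\ref{prop:linear} gives the first main result.

\begin{thm}\label{thm:closure}
For all test-free terms $M,N$,
\[
M\sqsubseteq N\iff\Int M_{\vec x}\subseteq\overline{\Int N_{\vec x}}.
\]
\end{thm}

\begin{exa}
We recover a variant of Breuvart's counterexample. Let $A=\sum_nB_n$, where
\[
B_n=\lambda xv_1\dots v_nw.w[xv_1\cdots v_n].
\]
Every type of $B_n$ has two non-empty multisets, so $\iota\in\Int\bI\setminus\Int A$. Now take any $[\beta]\at\beta\in\Int\bI$. For large $n$ we can write $\beta=b_1\at\cdots\at b_n\at *$, and then $B_n$ has the type $[\beta]\at b_1\at\cdots\at b_n\at[\iota]\at *$. The root of a probe is never linked. So, for $n$ large enough, this type lies in any given probe centred at $[\beta]\at\beta$. Hence $\bI\sqsubseteq A$.
\end{exa}

\begin{exa}
The links cannot be dropped: the closure differs from the topological closure defined by the neighbourhoods $U_k(\alpha)$. Let $M=\lambda xy.x[y]$ and $N=\sum_nN_n$, where
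\[
N_n=\lambda xyv_1\dots v_n.x[\lambda z_1\dots z_nz.yz_1\cdots z_n]v_1\cdots v_n[\bI].
\]
A point of $\Int M$ has the form $\alpha=[[\beta]\at\gamma]\at[\beta]\at\gamma$. For large $n$, adding the multiset $[\iota]$ at position $n+2$ of the node $[\beta]\at\gamma$ gives a type of $N_n$. So $\Int N$ meets every $U_k(\alpha)$. However, $M[\bI]$ is solvable, while $N_n[\bI]\msto0$ for all $n$. Thus $M\not\sqsubseteq N$.
\end{exa}

\subsection{A Fully Abstract Model}
A model of the \dlam-calculus, in the sense of Manzonetto \cite{Man12}, is a linear reflexive object in a Cartesian closed differential category. The same paper shows that $\cD$ is such a model in $\MRel$, the category whose morphisms $X\to Y$ are the relations from finite multisets over $X$ to $Y$.

Using $\at$, we identify a morphism $\cD^n\to\cD^m$ of $\MRel$ with an $m$-tuple of subsets of $\cD$. The same identification is a linear isomorphism $[\cD^n\Rightarrow\cD^m]\cong\cD^m$. So the objects $\cD^n$ form a Cartesian closed differential category. In it, currying does not change the tuple, and $[\cD\Rightarrow\cD]=\cD$.

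\begin{defi}
The category $\mathbf F$ has the objects $\cD^n$ for $n\ge0$. Its morphisms $\cD^n\to\cD^m$ are the $m$-tuples of wired sets, two tuples being identified when their components have the same closures. Morphisms are ordered by componentwise inclusion of closures.
\end{defi}

Each homset $\mathbf F(\cD^n,\cD)$ is therefore the complete lattice
\[
\cF=\{\overline X\mid X\text{ is a union of nets}\},
\]
in which joins are closures of unions.

\begin{thm}\label{thm:model}
With the operations of $\MRel$, $\mathbf F$ is a Cartesian closed differential category, and $\cD$ is an extensional linear reflexive object in it. This model interprets $M$ as $\overline{\Int M_{\vec x}}$. It is inequationally, and hence equationally, fully abstract for the \dlam-calculus without tests.
\end{thm}
\begin{proof}
The components of identities, projections and evaluations are the wired sets $\Int{\lambda\vec x.x_i}$ and $\Int{\lambda\vec f\vec x.f_j\vec x}$. Zero is $\emptyset$, sum is union, and pairing and currying leave the components unchanged. The composite of $X:\cD^n\to\cD$ with $(Y_1,\dots,Y_n)$ is
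\[
\Int{\lambda f\vec g\vec x.f(g_1\vec x)\cdots(g_n\vec x)}\cdot X\cdot Y_1\cdots Y_n,
\]
and the derivative of $X$ is
\[
\bigcup_{i=1}^n\Int{\lambda f\vec v\vec x.f[x_1^!]\cdots[v_i,x_i^!]\cdots[x_n^!]}\cdot X.
\]
By Lemmas~\ref{lem:cong} and~\ref{lem:closure}, all these operations preserve wired sets and are monotone for inclusion of closures. Thus the wired tuples form a subcategory of $\MRel$ closed under the whole structure, and our identification is a congruence on it.

The axioms of a Cartesian closed differential category and of an extensional linear reflexive object are equations between these operations. They therefore pass to $\mathbf F$. The interpretation of a term is built from the same operations, so it is the class of $\Int M_{\vec x}$. Full abstraction is Theorem~\ref{thm:closure}.
\end{proof}

The lattice $\cF$ is as small as a complete fully abstract model can be.

\begin{prop}
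\begin{enumerate}
\item[(i)] The elements of $\cF$ defined by closed terms are exactly the closures of unions of r.e.\ families of nets.
\item[(ii)] $\cF$ is the Dedekind--MacNeille completion of the poset of closed terms under $\sqsubseteq$. Hence it order-embeds in every inequationally fully abstract model whose elements form a complete lattice.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from \eqref{eq:taylor} and Lemmas~\ref{lem:enum} and~\ref{lem:normal}.

For (ii), it suffices to show that the definable elements are join-dense and meet-dense \cite[Ch.~7]{DP02}. They are join-dense because every net is definable. Now let $X,Y$ be wired, with $\overline Y\not\subseteq\overline X$. Some probe $O(u)$ meets $Y$ and misses $X$. The set of closed normal finite terms $s$ with $u[s]\msto0$ is decidable; let $N$ be its sum. Then $X\subseteq\Int N$, and $O(u)$ misses $\Int N$. So $\overline{\Int N}$ contains $\overline X$ but not $\overline Y$.
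\end{proof}

\section{Test Elimination via Bounded Arity}\label{sec:arity}

Both examples above use terms with unboundedly many abstractions at a fixed depth. We show that the closure adds nothing unless arities are unbounded.

In a closed normal finite term, the \emph{depth} of an even node, and of its head, is the number of bags that contain it.

\begin{defi}
A term $N$ has \emph{bounded arity} if $\Int N_{\vec x}=\bigcup_{s\in\mathcal E}\Int s$ for some set $\mathcal E$ of closed normal finite terms with the following property: for each $i$, the cuts of the nodes of depth at most $i$ are bounded uniformly in $s\in\mathcal E$.
\end{defi}

\begin{exa}
Every normalizing term has bounded arity: take the Taylor expansion of its normal form. So does every ordinary $\lambda$-term, by the theorem of Ehrhard and Regnier, because a B\"ohm tree has finitely many nodes at each depth.
\end{exa}

\begin{thm}\label{thm:arity}
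If $N$ has bounded arity, then $\overline{\Int N_{\vec x}}=\Int N_{\vec x}$. Consequently, for every test-free $M$,
\[
M\sqsubseteq N\iff\Int M_{\vec x}\subseteq\Int N_{\vec x}.
\]
\end{thm}
\begin{proof}
Let $\alpha$ be in the closure, and let $i$ be its number of nodes. Let $m$ bound the cuts at depth at most $i$ in $\mathcal E$, and put $k=\wid(\alpha)+m$. A probe centred at $\alpha$ with all cuts equal to $k$ is contained in $U_k(\alpha)$. So $U_k(\alpha)$ contains a point $\beta=T[\ell,\theta]$ of the pattern of some $s\in\mathcal E$.

Let $\nu\in T$ have depth at most $i$. By (S2), all its ancestors in $T$ have depth at most $i$ too, so their cuts are at most $m$. Hence $\nu$ is reached from the root through positions at most $k$, and it survives in $\tr_k(\beta)=\alpha$. Therefore $s$ has at most $i$ nodes of depth at most $i$.

A node of depth $i$ would provide at least $i+1$ such nodes. So all nodes of $s$ have depth less than $i$, and all cuts of $s$ are at most $m$. Lemma~\ref{lem:trunc} now gives $\alpha\in\Int s$. The last assertion follows from Theorem~\ref{thm:closure}.
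\end{proof}

\section{Full Abstraction with Few Tests}\label{sec:few}

We return to the model $\cD$ and fix an arbitrary set $S$ of closed finite terms with tests.

\subsection{The Criterion}

\begin{defi}
A finite term is \emph{catching} if some element of one of its tests contains no $\gto$. It is \emph{throwing} if it has a subterm $\lambda x.E$ such that $E$ has exactly one outermost subterm of the form $\gto(V)$, and $x$ occurs in $V$.
\end{defi}

For each $K\in S$, take the normal form of $K$ and delete redundant summands one by one, until no summand has its interpretation contained in the union of the others. The remaining summands are the \emph{components} of $K$, and also of $S$. Their interpretations have union $\Int K$. If $K$ is normal, it is its own unique component.

\begin{thm}\label{thm:few}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\cD$ is inequationally fully abstract for $S$-terms: $M\sqsubseteq_SN$ if and only if $\Int M_{\vec x}\subseteq\Int N_{\vec x}$.
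\item[(ii)] Test-free terms that are equivalent for $\sqsubseteq_S$ have the same interpretation.
\item[(iii)] $S$ has a catching component and a throwing component.
\item[(iv)] For each $\alpha\in\cD$ there is a closed finite $S$-term $u$ with $O(u)=\{\alpha\}$.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(ii) is trivial, and (iv)$\Rightarrow$(i) follows from Proposition~\ref{prop:linear}. The other two are proved below. By (iv), $S$-contexts then separate any two terms of the full calculus with tests that have different interpretations.

\begin{exa}
\begin{enumerate}
\item The term $\lambda x.\gto(\tau[x])$ is both catching and throwing. So it alone makes $\cD$ fully abstract.
\item The term $\lambda xk.k[\gto(\tau[x]),\gto(\varepsilon)]$ is only catching, and $\lambda x.\gto(\tau[x[\gto(\varepsilon)]])$ is only throwing. Neither suffices, but together they do.
\item The pattern of the term $\gamma^-$ of \cite{BCEM} is the tree of $\gamma$ with every node pinned. So $\gamma^-$ is throwing exactly when $\gamma\ne*$, and catching exactly when $\gamma$ has an odd leaf. Hence, for $\Gamma\subseteq\cD$, adding the terms $\gamma^-$ with $\gamma\in\Gamma$ makes $\cD$ fully abstract if and only if some $\gamma\in\Gamma$ has an odd leaf.
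\end{enumerate}
\end{exa}

\subsection{The Conditions are Necessary}

\begin{lem}\label{lem:invariant}
If a finite term is not catching, then no summand of any of its reducts is catching. The same holds for throwing.
\end{lem}
\begin{proof}
A non-zero summand of a reduct keeps every $\gto$, except in the rule $\tau[\gto(\tau[\vec N]),\vec L]\to\tau[\vec N,\vec L]$. There the erased $\gto$ lies directly below another one, which remains. So every test element of the summand comes from a test element of the original term, and still contains a $\gto$ if that element did. This proves the first claim.

A term is not throwing when each of its subterms $\lambda y.F$ satisfies the following: if $y$ occurs under a $\gto$ in $F$, then $F$ has at least two outermost $\gto$'s. The three rules involving tests change neither the premise nor the conclusion for any remaining abstraction. Consider a step that contracts $(\lambda x.E)[\vec L]$.

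Abstractions disjoint from the redex or inside $\vec L$ are unchanged. An abstraction inside $E$ gains no occurrence of its variable and loses no outermost $\gto$. It remains to consider an abstraction $\lambda y.F$ that encloses the redex. If the redex lies under a $\gto$ of $F$, or if $x$ occurs under no $\gto$ of $E$, neither the premise nor the conclusion changes. Otherwise $E$ has two outermost $\gto$'s, and these are still outermost in $F$ after the step.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Let $\Inh$ be the union of all nets, and let $\omega=[\iota]\at\iota\in\Int\bI$. Let $N_1$ be the sum of all closed normal finite test-free terms. Let $N_0$ be the sum of those whose pattern does not contain $\omega$, which is a decidable condition. By Lemma~\ref{lem:eta}, each $\beta\in\Inh\setminus\{\omega\}$ lies in a net contained in $U_k(\beta)$, and for large $k$ this net omits $\omega$. So
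\[
\Int{N_1}=\Inh,\qquad\Int{N_0}=\Inh\setminus\{\omega\}.
\]
By (ii) and Proposition~\ref{prop:linear}, some closed finite $S$-term $u$ satisfies $O(u)\cap\Inh=\{\omega\}$. Replace each occurrence of a constant in $u$ by a suitable component, obtaining $u'$, and choose a suitable summand $t$ of the normal form of $u'$. We can do this so that $O(t)\cap\Inh=\{\omega\}$.

The root of the pattern of $t$ has a unique child $r$ at position $1$. The set $O(t)$ is the pattern induced on the subtree $T$ at $r$. We claim that every node of $T$ is pinned.

Suppose that $\nu\in T$ is not pinned, and take admissible tails that produce $\omega$. In the tail of $\nu$, insert the multiset $[\iota]$ beyond the last non-empty multiset. Do the same at the other end of the link of $\nu$, if it lies in $T$. The result is a point of $O(t)$, obtained from $\omega$ by adding $[\iota]$ to one or two nodes beyond their last children.

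Such a point belongs to $\Inh$. To see this, start from $\lambda fx.f[x]$, whose tree is that of $\omega$. To add the multiset at an even node, replace its body $E$ by $\lambda\vec zv.v[E]$. To add it at an odd node, append $[\,]\cdots[\,][\bI]$ to its arguments. This contradicts $O(t)\cap\Inh=\{\omega\}$, and the claim follows.

So $T$ is the tree of $\omega$. The child of $r$ at position $1$ is a pinned even node $\lambda z_1\dots z_m.\gto(V)$ of $t$. Its only child is an occurrence of $z_1$ that is pinned and childless, and hence heads a test element $z_1[\,]\cdots[\,]$. Thus $t$ is throwing and catching. By Lemma~\ref{lem:invariant}, so is $u'$. All tests of $u'$ lie inside components, and components are closed. So some component is catching and some component is throwing.
\end{proof}

\subsection{The Conditions are Sufficient}
Bags are unordered, so a context cannot choose which argument meets which occurrence of a variable in a constant. We force the intended matching by marking each link at a different distant position.

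Let $t_1$ be a component of $K\in S$, and pick $\alpha\in\Int{t_1}$ lying in no other component of $K$. By Lemma~\ref{lem:trunc} there is $k\ge\wid(\alpha)$ such that $U_k(\alpha)$ meets no other component of $K$. Lemma~\ref{lem:eta} turns $t_1$ into a term $t$ whose pattern is centred at $\alpha$. This term has as many pinned nodes as $t_1$, and it is catching or throwing whenever $t_1$ is.

Let $T$ and $\ell$ be the tree and the cut of $t$, and number its links $1,2,\dots$. Let $m$ bound $k$ and all the cuts of $t$ and $t_1$, and put $h=3m+1$. Tails $\theta$ are \emph{marked} if, for some points $\delta_\nu$ and $\delta'_\nu$,
\[
\theta(\nu)=\begin{cases}[\,]^{jh}\at[\delta_\nu]\at\delta'_\nu&\text{if $\nu$ belongs to link number $j$},\\ [\,]^h\at\delta'_\nu&\text{if $\nu$ is pinned.}\end{cases}
\]

\begin{lem}\label{lem:rigid}
For marked $\theta$, we have $T[\ell,\theta]\in\Int K$ if and only if $\theta$ is admissible for $t$.
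\end{lem}
\begin{proof}
One direction follows from $\Int t\subseteq\Int K$. Conversely, let $\beta=T[\ell,\theta]\in\Int K$. As $\beta\in U_k(\alpha)$, it belongs to $\Int{t_1}$. Write $\beta=T_1[\ell_1,\theta_1]$ with $\theta_1$ admissible for $t_1$, and regard both $T$ and $T_1$ as parts of the tree of $\beta$.

A child of a node of $T$ is either in $T$, at a position at most $m$, or \emph{high}, at a position greater than $h$. So $T$ consists of the nodes reached through positions at most $h$, and $T_1\subseteq T$. A node in link number $j$ has its first high child at a position between $jh+1$ and $jh+m+1$.

A node pinned in $t_1$ has no high child. It is therefore pinned in $t$, and its tail under $\theta$ is $*$. The two terms have equally many pinned nodes, so $\theta$ is $*$ on every pinned node of $t$.

Now let $\mu$ belong to link number $j$ of $t$. Either $\mu$ is a linked node of $T_1$, or it lies inside the tail grafted on a linked node of $T_1$. In the first case, let $\mu'$ be the other end of that link. In the second, let $\mu'$ be the copy of $\mu$ in the equal tail at the other end. It is reached through positions at most $2m$, so $\mu'\in T$ in both cases, and $\mu'\ne\mu$.

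The high children of $\mu$ and $\mu'$ correspond, with equal subtrees, under a shift of positions by at most $m$. In particular $\mu'$ has a high child, so it belongs to some link $j'$ of $t$. Comparing the first high positions gives $|j-j'|\,h\le2m$, so $j=j'$. Thus $\mu'$ is the other end of the link of $\mu$. Their tails agree from the mark onwards, whence $\theta(\mu)=\theta(\mu')$.
\end{proof}

We next build $S$-terms that use $K$ with marked tails. Take the variables $x_{n,i}$ and $x_p$ as in Proposition~\ref{prop:probe}, except that $x_{\rt}$ now stands for $K$. For even $p$, the \emph{call} of $p$ with argument $Z$ is
\[
H_p(Z)=\begin{cases}x_pP_1\cdots P_{\ell(p)}[\,]^{jh}[Z]&\text{if $p$ belongs to link number $j$},\\ x_pP_1\cdots P_{\ell(p)}[\,]^h&\text{if $p$ is pinned,}\end{cases}
\]
where $P_i$ is the bag of the terms $G_n$ for the children $n$ of $p$ at position $i$. For odd $n$, put
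\[
G_n=\begin{cases}\lambda x_{n,1}\dots x_{n,\ell(n)}z_1\dots z_{jh}v_n.B_n&\text{if $n$ belongs to link number $j$},\\ \lambda x_{n,1}\dots x_{n,\ell(n)}z_1\dots z_h.B_n&\text{if $n$ is pinned.}\end{cases}
\]
The variables $z_i$ are dummy. The \emph{body} $B_n$, chosen below, contains exactly one call of each child of $n$. If $n$ is linked, it also contains exactly one occurrence of $v_n$.

The typing rules then require of $K$ a type $T[\ell,\theta]$ with $\theta$ marked. By Lemma~\ref{lem:rigid}, $K$ has this type exactly when the following holds.
\begin{quote}
$(\dagger)$ For each link $\{p,n\}$ with $p$ even, the argument of the call of $p$ has the type of $v_n$, and the call itself has the type of $B_n$. The calls and bodies of pinned nodes have type $*$.
\end{quote}

Let $p_1,\dots,p_r$ be the children of $n$, and let $w$ be a fixed variable. The \emph{default} body is
\[
B_n=w[v_n,H_{p_1}(w),\dots,H_{p_r}(w)],
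\]
with $v_n$ omitted if $n$ is pinned. If an even node $p$ is a test-free subterm of $t$, we can \emph{make it transparent} by giving every variable occurrence $n$ inside that subterm the body
\[
B_n=H_{p_1}(\cdots H_{p_r}(v_n)\cdots).
\]
By $(\dagger)$ and induction on the subterm, $H_p(Z)$ then has the same type as $Z$.

\begin{lem}\label{lem:catch}
If $S$ has a catching component, there is a finite $S$-term $A$ with free variables among $y,w$ such that $y$ occurs once in $A$, and $A$ has a typing giving $y$ the type $\delta$ if and only if $\delta=*$.
\end{lem}
\begin{proof}
Apply the construction to that component. Let $n$ be the head of a test element of $t$ that contains no $\gto$. Make the children $p_1,\dots,p_r$ of $n$ transparent, and put $B_n=H_{p_1}(\cdots H_{p_r}(y)\cdots)$. Use default bodies elsewhere, and let $A=H_{\rt}(w)$.

The node $n$ is pinned, so by $(\dagger)$ every typing gives $B_n$, and hence $y$, the type $*$. Conversely, we obtain a typing by giving the type $*$ to all calls, all their arguments, all bodies and all the variables $v_{n'}$. The remaining occurrences of $w$ take whatever types this requires.
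\end{proof}

\begin{lem}\label{lem:throw}
If $S$ has a catching component and a throwing component, there is a closed finite $S$-term $u_0$ with $O(u_0)=\{[\iota]\at\delta\mid\delta\in\cD\}$.
\end{lem}
\begin{proof}
Take $A$ from Lemma~\ref{lem:catch}, and apply the construction anew to the throwing component. The term $t$ has an even node $q$ that contains exactly one outermost $\gto(V)$ and binds a variable occurrence $n'$ lying in $V$. Let $q=e_0,e_1,\dots,e_s$ be the nested even nodes leading to this $\gto$, so that $e_s$ is pinned.

For $i<s$, let $n_i$ be the head of $e_i$. Its children $p_1,\dots,p_r$ other than $e_{i+1}$ are test-free. Make them transparent, and put
\[
B_{n_i}=v_{n_i}[H_{p_1}(\cdots H_{p_r}(H_{e_{i+1}}(\bI))\cdots)].
\]
Use default bodies elsewhere, but add $A$ to the bag of $w$ in the body of $n'$. Since $n'$ is a child of $q$, the variable $y$ occurs exactly once in the call of $q$.

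In $H_{\rt}(w)$, the call $H_q(w)$ is either the whole term or an element of the bag of a default body. Replace it by $g[\lambda y.H_q(\bI)]$ with $g$ fresh. Call the result $E$, and let $u_0=\lambda gw.E$.

Consider a typing of $u_0$. By $(\dagger)$, each $v_{n_i}$ has a type of $\bI$, which is of the form $[\gamma]\at\gamma$. So $H_{e_i}(\bI)$ has the same type as $H_{e_{i+1}}(\bI)$. Since $e_s$ is pinned, $H_q(\bI)$ has type $*$. By Lemma~\ref{lem:catch}, $y$ has type $*$ too. Hence $g$ has a type $[\iota]\at\delta$.

Conversely, for any $\delta$, type $A$ as in Lemma~\ref{lem:catch}. Give the type $\iota$ to the $v_{n_i}$ and to the displayed copies of $\bI$. Give the type $*$ to all calls and bodies, and to all other arguments of calls and variables $v_n$. This satisfies $(\dagger)$ and extends to a typing in which $g$ has type $[\iota]\at\delta$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)]
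For $\alpha=a_1\at\cdots\at a_r\at*$, define by recursion on $\alpha$
\[
R_\alpha(y)=\lambda x_1\dots x_r.f[yP_1\cdots P_r],\qquad P_i=[\,R_\beta(x_i)\mid\beta\in a_i\,].
\]
By induction, $R_\alpha(y)$ has a typing in which all occurrences of $f$ have type $\iota$, and in every such typing both $y$ and $R_\alpha(y)$ have type $\alpha$.

Rename the occurrences of $f$ apart as $f_1,\dots,f_n$, obtaining a term $E_n$. With $u_0$ as in Lemma~\ref{lem:throw}, put $E_{i-1}=u_0[\lambda f_i.w[E_i]]$ for $i=n,\dots,1$. The types of $w$ are unconstrained. So, for given types of $y,f_1,\dots,f_{i-1}$, the term $E_{i-1}$ is typable exactly when $E_i$ is typable with $f_i$ of type $\iota$. Therefore $O(\lambda yw.E_0)=\{\alpha\}$.
\end{proof}

\section{Conclusions and Further Works}

Test-free contexts observe $\cD$ up to the closure defined by probes. Adding finite constants removes the need for this closure exactly when they can both catch and throw. The table collects the known and new results.

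\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Calculus & Fully abstract semantics & Reference\\
\hline
\dlam\ with all tests & $\cD$ & \cite{BCEM}\\
\dlam\ with finite constants $S$ & $\cD$, iff $S$ catches and throws & Thm.~\ref{thm:few}\\
\dlam\ without tests & $\cF$, and not $\cD$ & Thm.~\ref{thm:model}, \cite{Bre13}\\
\dlam\ without tests, bounded arity & $\cD$ & Thm.~\ref{thm:arity}\\
\hline
\end{tabular}
\end{center}

The category $\mathbf F$ is a quotient of a subcategory of $\MRel$. So Theorem~\ref{thm:model} does not address the more specific questions of \cite{BCEM} about models living in Kleisli categories of $\mathbf{Rel}$. Nor have we presented $\mathbf F$ as the Kleisli category of a model of classical linear logic.

Theorem~\ref{thm:few} covers constants without promotion. By Lemma~\ref{lem:enum}, a constant with promotion may denote any r.e.\ subset of $\cD$, and our selection of a single component then breaks down.

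\begin{qu}
For which families of r.e.\ subsets of $\cD$, added as constants, is $\cD$ fully abstract?
\end{qu}

\appendix
\section{Technical Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:solv}]
A closed normal finite term has a non-empty interpretation, by Lemma~\ref{lem:normal}, whose proof is independent of the present lemma. Together with \eqref{eq:taylor} and invariance under reduction, this gives the first claim. If $M\vec P\msto\bI+\sM$, then $\Int{M\vec P}$ is non-empty, and so is $\Int M$.

For the converse we use two more results of \cite[\S6.2 and \S8.1]{BCEM}.
\begin{itemize}
\item If a closed finite test-free term $t$ has a non-zero normal form, then $t\vec P\msto\bI+\sM$ for some closed finite test-free bags $\vec P$.
\item If $t\in M^\circ$ reduces to a sum $\mathbb T$ in one head step, then $M$ reduces in one head step to a sum whose Taylor expansion contains every summand of $\mathbb T$.
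\end{itemize}
Choose $t\in M^\circ$ with a non-zero normal form, and choose $\vec P$ accordingly. Head reduction takes $t\vec P$ to a sum of head normal forms. By confluence, the normal form of one of them contains $\bI$. Reduction preserves the outer shape of a head normal form, so that summand is $\bI$ itself.

Follow the chain of summands leading from $t\vec P\in(M\vec P)^\circ$ to $\bI$, applying the second result at each step. We obtain a reduct of $M\vec P$ with a summand whose Taylor expansion contains $\bI$. This summand must be $\bI$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enum}]
Let $\Omega=(\lambda x.xx)(\lambda x.xx)$, whose interpretation is empty. It settles the case where the union is empty. Otherwise, by \eqref{eq:taylor}, we may assume that $\mathcal E$ is a recursive sequence $t_0,t_1,\dots$ of closed finite terms. Put
\[
\mathbf L=\lambda fvy.f[v,y^!],\qquad\mathbf B=\lambda xy.\gto(\tau[x,y]),\qquad\mathbf E=\gto(\varepsilon).
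\]
For fresh $y$, we have $\mathbf LMN\msto\lambda y.M[N,y^!]$ and $\mathbf L(\lambda y.M[\vec N,y^!])N'\msto\lambda y.M[\vec N,N',y^!]$. Hence the following equations hold in $\cD$:
\[
M[N_1,\dots,N_k]=(\mathbf L(\cdots(\mathbf LMN_1)\cdots)N_k)\,\Omega,\qquad
\gto(\tau[N_1,\dots,N_k])=\mathbf BN_1(\cdots(\mathbf BN_k\mathbf E)\cdots).
\]
So we can compute from $n$ a closed ordinary $\lambda$-term $F_n$ with $\Int{F_n\mathbf{LBE}}=\Int{t_n}$. In the test-free case, omit $\mathbf B$ and $\mathbf E$ here and below.

By Kleene's enumerator and the $\lambda$-definability of recursive functions \cite[Chs.~6 and~8]{Bar84}, there is a closed $\lambda$-term $G$ with $G\,\underline n=_\beta F_n$ for every Church numeral $\underline n$. Let $\mathbf s$ be the successor and $\mathbf Y$ Curry's fixed point combinator, and put
\[
H=\lambda rn.\bI[(Gn\mathbf{LBE}+r(\mathbf sn))^!].
\]
By induction on $k$, we have $\Int{(H^k\Omega)\,\underline n}=\bigcup_{n\le i<n+k}\Int{t_i}$, where $H^k\Omega=H(\cdots(H\Omega)\cdots)$.

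The theorem of Ehrhard and Regnier and \eqref{eq:taylor} give $\Int{\mathbf Y}=\bigcup_k\Int{\lambda f.f^k\Omega}$. Application preserves unions in the function position. Therefore $\Int{\mathbf YH\,\underline0}=\bigcup_i\Int{t_i}$.
\end{proof}

\end{document}
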